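\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\defeq}{\mathbin{:\!=}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
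\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddr}{\mathrm{d}_{\mathrm{dR}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MapSt}{\underline{\mathrm{Map}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}
\title[Poisson AKSZ without finite presentation]{AKSZ construction for shifted Poisson structures without finite presentation}
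\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a $d$-oriented derived prestack and $X$ a derived prestack whose cotangent complex is a colimit of perfect complexes. We prove that integration over $Y$ is a morphism of graded Lie algebras
\[\Pol(X,n)[n+1]\longrightarrow \Pol(\MapSt(Y,X),n-d)[n-d+1].\]
This gives the AKSZ theorem for shifted Poisson structures with no assumption of finite presentation or representability, and in particular for all singular Poisson varieties. For the usual Betti, de Rham and Calabi--Yau sources, $X$ can be any prestack with a cotangent complex. The source may also have a boundary. Among finite CW complexes, the sources that work for every target are exactly the Poincar\'e duality complexes over the ground field.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{Background}
Many moduli spaces are spaces of maps, and they inherit geometric structures from their targets. The model for this is the AKSZ construction (\cite{AKSZ}). In the form given to it by Pantev--To\"en--Vaqui\'e--Vezzosi (\cite{PTVV}), it pulls back an $n$-shifted symplectic form on $X$ to $Y\times\MapSt(Y,X)$ and integrates it over a $d$-oriented stack $Y$. The result is an $(n-d)$-shifted symplectic form on $\MapSt(Y,X)$.

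Shifted Poisson structures were introduced by Calaque--Pantev--To\"en--Vaqui\'e--Vezzosi and by Pridham (\cite{CPTVV,Pri1}). They are Maurer--Cartan elements in the graded Lie algebra $\Pol(X,n)[n+1]$ of shifted polyvector fields. Polyvector fields cannot be pulled back, so the Poisson version of the AKSZ theorem, expected in \cite{CPTVV}, needs a different argument. Tomi\'c proved it in \cite{Tom2}, after a first case in \cite{Tom1}. His theorem assumes that $X$ has a deformation theory and a perfect cotangent complex, and that both $X$ and $\MapSt(Y,X)$ are locally of finite presentation. These assumptions allow him to trade Poisson structures for Lagrangian thickenings.

In derived geometry, finite presentation is a strong condition. A variety has a perfect cotangent complex only if it is a local complete intersection (\cite{AH}), so a Poisson variety as simple as $\mathbb{A}^4/\{\pm1\}$ is excluded. We remove these assumptions.

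\begin{thmintro}[\ref{thm:aksz}]\label{intro:aksz}
Let $Y$ be an $\calO$-compact $d$-oriented prestack and $X$ a prestack with a cotangent complex. Assume one of the following:
\begin{enumerate}
\item[(a)] $\bL_X$ lies in the subcategory of $\QCoh(X)$ generated under colimits by the perfect complexes;
\item[(b)] the duality on $Y$ holds for all quasi-coherent complexes.
\end{enumerate}
Then an $n$-shifted Poisson structure $\pi$ on $X$ induces a canonical $(n-d)$-shifted Poisson structure on $\MapSt(Y,X)$. The cotangent complex at a point $x$ is $\Gamma(Y,x^*\bL_X)[d]$, and the bivector is
\[(\alpha,\beta)\longmapsto\int_Y\pi_2(\alpha,\beta).\]
\end{thmintro}

Condition (a) holds for all the targets of \cite{Tom2}, and for all quasi-compact quasi-separated derived schemes. Condition (b) holds for Betti stacks of closed oriented manifolds, de Rham stacks of smooth proper varieties, and Calabi--Yau varieties. For these sources the target only needs a cotangent complex.

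Theorem \ref{intro:aksz} is obtained by taking Maurer--Cartan elements in a statement about all polyvector fields.

\begin{thmintro}[\ref{thm:int}]\label{intro:int}
Under the same assumptions, integration over $Y$ lifts to a morphism of graded Lie algebras
\[\int_Y:\Gamma(Y,\calO_Y)\otimes\Pol(X,n)[n+1]\longrightarrow\Pol(\MapSt(Y,X),n-d)[n-d+1].\]
\end{thmintro}

To our knowledge this is new even for Artin stacks locally of finite presentation. Both theorems also hold when $Y$ has a boundary, provided that polyvector fields of weight $0$ are left out.

\subsection*{Strategy}
A polyvector field on $X$ is a function on $T^*[n+1]X$. Its Hamiltonian flow preserves the Liouville form $\lambda$ up to the differential of an explicit function. Put $M=\MapSt(Y,X)$, with Liouville form $\lambda'$, and consider the pairs made of a map
\[\phi:Y\times T^*[n-d+1]M\longrightarrow T^*[n+1]X\]
and a primitive $\theta$ of $\int_Y\phi^*\lambda-\lambda'$. Duality on $Y$ provides one such pair. Polyvector fields on $X$ and on $M$ act on its formal neighborhood, and the two actions commute. We prove that the action of polyvector fields on $M$ is simply transitive up to homotopy. The homotopy stabilizer of the pair is therefore the graph of a morphism of Lie algebras.

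The cotangent complex is never dualized twice in this argument, so it need not be perfect. We carry the argument out on strict models of the formal localizations of $X$ and $M$. Section \ref{sec:alg} treats diagrams of algebras, and Section \ref{sec:aksz} applies the result to mapping prestacks.

\subsection*{Other results of this paper}
The statements above require polyvector fields on an arbitrary prestack with a cotangent complex. We define them by formal localization and check that they are the expected objects.

\begin{thmintro}[\ref{thm:pol}]
If $X$ has a cotangent complex, then
\[\Pol^m(X,n)\simeq\Hom\left(\Sym^m(\bL_X[n+1]),\calO_X\right).\]
The Lie algebra $\Pol(X,n)[n+1]$ is that of multiderivations of $\calO_X$ when $X$ is a derived scheme. It is that of \cite{Tom2} when $X$ satisfies the assumptions made there.
\end{thmintro}

One would like to drop both (a) and (b) from Theorem \ref{intro:aksz}. This is impossible, and for Betti sources we find the exact condition.

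\begin{thmintro}[\ref{thm:sharp}]\label{intro:sharp}
Let $K$ be a finite connected CW complex with a class in $H_d(K,k)$. The AKSZ construction exists on $\MapSt(K_B,X)$ for every shifted Poisson prestack $X$ if and only if $K$ satisfies Poincar\'e duality for all local systems of $k$-vector spaces. There is a finite complex $K$ such that $K_B$ is $0$-oriented and this condition fails.
\end{thmintro}

\subsection*{Relation with other work}
The closest result is the theorem of Tomi\'c recalled above. We use his filtered version of formal localization, but not Lagrangian thickenings. Theorem \ref{intro:aksz} contains his statement; we do not prove that the two constructions give equivalent Poisson structures when both apply. The idea of integrating Poisson structures along the fibers is attributed in \cite{Tom2} to work in progress of Melani and Pourcelot, and the removal of representability assumptions is stated there as an expectation.

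Johnson-Freyd (\cite{JF}) treats infinitesimal targets and oriented manifolds using dioperads. Spaide (\cite{Spa}) treats Poisson structures presented by a Lagrangian morphism, and allows sources with boundary in the sense of Calaque (\cite{Cal}). Pridham (\cite{Pri2}) has a result on Weil restrictions for double Poisson structures on non-commutative prestacks. Francis--Gwilliam--Kaipa (\cite{FGK}) quantize Betti mapping stacks of stably framed manifolds, for Artin targets locally of finite presentation.

Two classical ideas lie behind our proof. Transgression of Hamiltonians preserves brackets on smooth symplectic supermanifolds (\cite{AKSZ,CF}), and Hamiltonians are the infinitesimal symmetries of a prequantization (\cite{Kos}).

\section{Preliminaries}
Throughout, $k$ is a field of characteristic zero, and categories are quasi-categories unless we call them $1$-categories. The symbol $\Hom$ denotes the derived complex of morphisms. A functor is \defterm{coinitial} if restriction along it preserves limits of diagrams. Left adjoints are coinitial.

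A \defterm{prestack} $X$ is an accessible functor from connective commutative $k$-algebras to spaces. We write $\Pt(X)$ for the category of pairs $(A,x)$ with $x\in X(A)$, and we pass to a larger universe in order to treat it as small. An object of $\QCoh(X)$ is \defterm{bounded below} if its value at each $(A,x)$ is $q$-connective for some $q$, which may depend on $(A,x)$. A \defterm{cotangent complex} is a bounded below object $\bL_X$ with natural equivalences
\[\Map_A(x^*\bL_X,W)\simeq X(A\oplus W)\times_{X(A)}\{x\}\]
for connective $A$-modules $W$.

\subsection{Filtered objects and de Rham algebras}
We view a filtered complex $F^\bullet E$ as a graded $k[t]$-module, with $t$ of degree $-1$. This grading is called \defterm{internal} and produces no signs. We write $W(i)$ for the free module on a complex $W$ placed in internal degree $i$. Quotients by powers of $t$ are derived, so $\gr E=E/t$. The \defterm{underlying object} $E^u$ is obtained by setting $t=1$, which is an exact operation on graded modules.

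The object $E$ is complete if $E\simeq\lim_rE/t^r$. We always replace a complete object by the tower $(E/t^r)_{r\geq1}$, indexed by $\mathbf{N}^\op$. Completed tensor products then become ordinary ones. A map of $k[t]/t^r$-modules is an equivalence if its base change to $k$ is one.

For a morphism of prestacks $S\to Z$, let $\DR(S/Z)$ be the complete filtered algebra of global sections of the relative de Rham complex. It is contravariant in $S\to Z$. We use three facts.
\begin{itemize}
\item The functor $A\mapsto\DR(A)$ is left adjoint to $\gr^0$ on complete non-negatively filtered algebras (\cite[\S1.3]{CPTVV}, \cite[\S2]{Tom1}).
\item If $S=\Spec A\to Z$ has a cotangent complex, there is a natural equivalence (\cite[\S2]{CS})
\begin{equation}\label{eq:grdr}
\gr\DR(S/Z)\simeq\Sym_A\left(\bL_{S/Z}[-1](1)\right).
\end{equation}
\item If $A$ is almost of finite presentation, then (\cite[Lemma 2.2.4]{CPTVV})
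\begin{equation}\label{eq:nil}
A\overset\sim\longrightarrow F^0\DR(A^\red/A).
\end{equation}
\end{itemize}

\subsection{Strict models}\label{sec:models}
For a simplicial set $\calJ$, let $\sd\calJ$ be the $1$-category of all its simplices, with the face inclusions as morphisms. The next lemma is well known; compare \cite{Szu}.

\begin{lm}\label{lm:sd}
The last vertex map $\sd\calJ\to\calJ$ is a localization.
\end{lm}
\begin{proof}
The nerve of $\sd\calJ$ preserves colimits and monomorphisms in $\calJ$, so induction on skeleta reduces us to $\calJ=\Delta^p$. In that case the objects are non-decreasing sequences $\sigma$, and the map is $\max$. It has the section $s(i)=(0,\dots,i)$. Let $\sigma^+$ be obtained from $\sigma$ by inserting a new first copy of each $i\leq\max\sigma$. The maps $\sigma\to\sigma^+\leftarrow s(\max\sigma)$ are natural and preserve the maximum, which proves the claim.
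\end{proof}

A \defterm{strict diagram} on $\calJ$ is a functor from $\sd\calJ$ to a $1$-category of complexes or of commutative dg algebras, with an internal grading. By Lemma \ref{lm:sd} and rectification (\cite[1.3.4.25, 4.5.4.7]{HA}), every diagram on $\calJ$ has a strict model. Limits and morphisms can be computed on $\sd\calJ$. We use the projective model structures, in which all objects are fibrant.

For a simplex $a$, let $k_a$ be the diagram whose value at $\sigma$ is spanned by the face inclusions $a\to\sigma$. A \defterm{cell algebra} over a strict diagram $R$ is obtained by successively adjoining free generators of the form $k_a$, in any degrees. As a graded algebra it is $R\otimes\Sym V$, where $V$ is a sum of shifts of such diagrams. Cell modules are defined in the same way. They have the following properties.
\begin{itemize}
\item Cell modules are stable under tensor products. Indeed $k_a\otimes k_b$ is the sum of the $k_c$ over the jointly surjective pairs $a\to c\leftarrow b$.
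\item Cell objects are stable under pullback along a map $u$ of simplicial sets, since $u^*k_a=\bigoplus_{u(b)=a}k_b$.
\item A cell model of the restriction of a diagram to a simplicial subset extends to a cell model of the diagram. One keeps the given cells and attaches the new ones outside the subset.
\end{itemize}

Let $\nabla_\sigma$ be the algebra of polynomial forms on $\Delta^{\dim\sigma}$ (\cite{BG}). For modules $E,F$ over a strict diagram of algebras $B$, we denote by $[E,F]$ the complex of families of $B_\sigma$-linear maps
\[f_\sigma:E_\sigma\longrightarrow\nabla_\sigma\otimes F_\sigma\]
such that, for each face $\tau\to\sigma$, the two induced maps $E_\tau\to\nabla_\tau\otimes F_\sigma$ agree. We take the direct sum over all internal degrees. Such families can be composed, tensored and pulled back.

\begin{lm}\label{lm:hom}
Let $E$ be either $B$ or a retract of a cell $B$-module. Then $[E,-]$ is exact and computes $\Hom_B(E,-)$. Restriction of families to a simplicial subset is surjective.
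\end{lm}
\begin{proof}
Without its differential, $[E,F]$ is a retract of a product of shifts of $[k,F]$ and $[k_a,F]$. An element of $[k_a,F]$ is a family $f_u\in\nabla_\sigma\otimes F_\sigma$ indexed by the faces $u:a\to\sigma$. Once the members of lower dimension are known, the only condition on $f_u$ prescribes its restriction to the union $\Lambda_u$ of the proper faces containing $u$. The same holds for $[k,F]$, with the whole boundary in place of $\Lambda_u$. Polynomial forms extend from subcomplexes, so families can be built by induction on the dimension. This gives exactness and surjectivity.

If $u$ is not an identity, then $\Lambda_u$ is a cone. So $[k_a,F]$ is the limit of a tower of surjections with acyclic kernels, ending at $\nabla_a\otimes F_a$. Thus $F$ is quasi-isomorphic to the module $F^\nabla:a\mapsto[k_a,F]$. Now $[E,F]$ is the complex of strict morphisms $E\to F^\nabla$, which is derived when $E$ is cofibrant. Finally, $[B,F]$ is the Thom--Whitney totalization of $p\mapsto\prod_{\sigma\in\calJ_p}F_\sigma$, which computes the homotopy limit of $F$.
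\end{proof}

This identification respects composition, tensor products and pullback. Indeed, it is the canonical map from strict to derived morphisms for the diagrams $(\tau\to\sigma)\mapsto\nabla_\tau\otimes E_\sigma$ on the twisted arrow category of $\sd\calJ$.

\subsection{Polyvector fields on a diagram of algebras}
Let $B$ be a cell $R$-algebra, with module of relative K\"ahler differentials $\Omega_B$. Put $\ell=k[n+1]$ and $N=\Omega_B\otimes\ell$. We set
\[\fP(B/R,n)\defeq\bigoplus_{m\geq0}\left[\Sym^m_BN,B\otimes\ell\right].\]
The integer $m$ is the \defterm{weight}. Elements are compatible families of multiderivations, so the Schouten bracket makes $\fP(B/R,n)$ a dg Lie algebra. By a \defterm{graded Lie algebra} we mean a dg Lie algebra, or an $L_\infty$-algebra, whose operations are homogeneous for the grading by $m-1$. Morphisms are taken after inverting quasi-isomorphisms. Pullback of diagrams and base change in $R$ induce strict morphisms on $\fP$.

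\begin{lm}\label{lm:model}
Let $B\to B_0$ be a surjective quasi-isomorphism of $R$-algebras, with $B$ a cell algebra. Let $\fg$ be a graded dg Lie algebra acting on $B_0$ by compatible families of $R$-linear multiderivations. Then the map
\[\fg\longrightarrow\bigoplus_m[\Sym^m_BN,B_0\otimes\ell]\overset\sim\longleftarrow\fP(B/R,n)\]
lifts to a morphism of graded Lie algebras.
\end{lm}
\begin{proof}
The second arrow is a surjective quasi-isomorphism by Lemma \ref{lm:hom}, so the strict fiber product is quasi-isomorphic to $\fg$. It consists of pairs of multiderivations intertwined by $B\to B_0$. Hence it is a Lie subalgebra of $\fg\times\fP(B/R,n)$.
\end{proof}

It follows that $\fP(B/R,n)$ does not depend on the model. It also agrees with the Lie algebra of \cite[\S1.4]{CPTVV}, which is given by the strict multiderivations of a fibrant and cofibrant model. When the cotangent complex is not perfect, multiderivations differ from symmetric powers of the tangent complex. As in \cite{Mel,Pri1}, they are the objects that describe Poisson brackets.

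\section{Formal localization}
Fix a prestack $X$ with a cotangent complex. For $(A,x)\in\Pt(X)$ we put
\[\bD_X(A,x)\defeq\DR(A),\qquad\bB_X(A,x)\defeq\DR(\Spec A/X).\]
We view $\bD_X\to\bB_X$ as a diagram of graded $k[t]$-algebras on $\calJ_X\defeq\Pt(X)\times\mathbf{N}^\op$. The cofiber of $\bL_A[-1]\to\bL_{\Spec A/X}[-1]$ is $x^*\bL_X$, so \eqref{eq:grdr} gives
\begin{equation}\label{eq:cot}
\gr\bL_{\bB_X/\bD_X}(A,x)\simeq\gr\bB_X(A,x)\otimes_Ax^*\bL_X(1).
\end{equation}
This is natural in $X$. It shows that the $\bB_X$-module $\bL_{\bB_X/\bD_X}$ is Cartesian, that is, compatible with base change along every morphism of $\calJ_X$.

\begin{defn}
The graded Lie algebra of \defterm{$n$-shifted polyvector fields} on $X$ is
\[\Pol(X,n)[n+1]\defeq\fP(\bB_X/\bD_X,n)^u.\]
The space $\Pois(X,n)$ of \defterm{$n$-shifted Poisson structures} is the space of morphisms of graded Lie algebras from $k[-1]$, placed in weight $2$, to $\Pol(X,n)[n+1]$.
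\end{defn}

In \cite{Tom2} the prestack $X$ has a perfect cotangent complex and is locally of finite presentation, that is, it commutes with filtered colimits. The diagram used there is
\[\bD_{X_\dR}(A)=\DR(A^\red/A)\longrightarrow\calB_X(A)=\DR(\Spec A^\red/X\times_{X_\dR}\Spec A).\]
It is indexed by the points of the de Rham prestack $X_\dR(A)=X(A^\red)$, and one may restrict to algebras $A$ almost of finite presentation.

\begin{thm}\label{thm:pol}
Let $X$ be a prestack with a cotangent complex.
\begin{enumerate}
\item There is a natural equivalence
\[\Pol^m(X,n)\simeq\Hom_{\QCoh(X)}\left(\Sym^m(\bL_X[n+1]),\calO_X\right).\]
\item Let $(A_i,x_i)$ be a diagram in $\Pt(X)$ such that $\bL_{\Spec A_i/X}\simeq0$ and $\QCoh(X)\simeq\lim_i\Mod_{A_i}$. Then
\[\Pol(X,n)[n+1]\simeq\fP(A_\bullet/k,n)\]
as graded Lie algebras.
\item If $X$ is locally of finite presentation and $\bL_X$ is perfect, then
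\[\Pol(X,n)[n+1]\simeq\fP(\calB_X/\bD_{X_\dR},n)^u\]
as graded Lie algebras, and $\Pois(X,n)$ is the space defined in \cite{Tom2}.
\end{enumerate}
\end{thm}

Part (2) applies to the affine open subsets of a derived scheme. Together with Lemma \ref{lm:model}, it shows that every ordinary Poisson scheme is $0$-shifted Poisson. For Artin stacks, the space in part (3) is identified in \cite[\S3.2]{Tom2} with that of \cite{CPTVV}. The proof of the theorem rests on a vanishing lemma.

\subsection{A vanishing lemma}
For $q\in\mathbf{Z}$, let $\calT_q$ be the category of triples $(A,x,u)$, where $(A,x)\in\Pt(X)$ and $u:x^*\bL_X\to W$ is a map to a $q$-connective $A$-module. For $E\in\QCoh(X)$ we put
\[G_j(A,x,u)\defeq\Hom_A\left(x^*E,\Sym^j_A\fib(u)\right).\]

\begin{lm}\label{lm:vanish}
We have $\lim_{\calT_q}G_j\simeq0$ for all $q$ and all $j\geq1$. If $\bL_X$ is perfect, this remains true when $A$ is required to be almost of finite presentation and $W$ almost perfect.
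\end{lm}
\begin{proof}
Let $\calT$ be the union of the $\calT_q$. The functor $(A,x)\mapsto(A,x,\id)$ is left adjoint to the projection $\calT\to\Pt(X)$, and $G_j$ vanishes on its image. Hence $\lim_\calT G_j\simeq0$. It suffices to prove that the functor $G_j$ on $\calT_{q-1}$ is right Kan extended from $\calT_q$.

Let $z=(A,x,u:x^*\bL_X\to W)$ be in $\calT_{q-1}$. Choose a map $P\to W$ which is surjective on $\pi_{q-1}$, where $P$ is a sum of copies of $A[q-1]$. In the almost perfect case we take a finite sum. Let $W^0$ be the cofiber, and let $W^\bullet$ be the \v{C}ech conerve of $W\to W^0$. Each $W^p\simeq W^0\oplus P[1]^{\oplus p}$ is $q$-connective.

If $W'$ is $q$-connective, every map $P\to W'$ is null, so $\Map(W^0,W')\to\Map(W,W')$ is surjective on $\pi_0$. Its \v{C}ech nerve $\Map(W^\bullet,W')$ therefore has realization $\Map(W,W')$. This says that $W^\bullet$ defines a coinitial functor $\Delta\to(\calT_q)_{z/}$.

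The fibers $U^\bullet$ of $x^*\bL_X\to W^\bullet$ form the \v{C}ech conerve of $U\to U^0$, where $U=\fib(u)$. The normalization of $U^\bullet$ is the two-term complex $U^0\to U^0/U$. By the Eilenberg--Zilber theorem, the totalization of $(U^\bullet)^{\otimes j}$ is $U^{\otimes j}$. The same holds for the natural retract $\Sym^j$. Hence $G_j(z)\simeq\lim_\Delta G_j(A,x,W^\bullet)$.
\end{proof}

\subsection{Comparison of the definitions}
\begin{proof}[Proof of Theorem \ref{thm:pol}]
Put $E=\Sym^m(\bL_X[n+1])$.

(1) The relative cotangent complex is Cartesian. So, by Lemma \ref{lm:hom}, the weight $m$ part of $\fP(\bB_X/\bD_X,n)[-n-1]$ is the limit over $\Pt(X)$ of the complete filtered complexes
\[G=\Hom_{\bB_X}\left(\Sym^m(\bL_{\bB_X/\bD_X}[n+1]),\bB_X\right).\]
We shift the filtration by $m$. By \eqref{eq:grdr} and \eqref{eq:cot}, $G$ is then non-negatively filtered, and
\[\gr^jG(A,x)\simeq G_j(A,x,x^*\bL_X\to\bL_A).\]
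The functor $\Pt(X)\to\calT_0$ appearing here has the right adjoint $(A,x,u)\mapsto(A\oplus W,x+u)$, where $x+u$ is the lift of $x$ classified by $u$. So it is coinitial, and $\lim\gr^jG\simeq0$ for $j\geq1$ by Lemma \ref{lm:vanish}. By completeness,
\[\Pol^m(X,n)=\lim F^0G\simeq\lim\gr^0G=\Hom(E,\calO_X).\]

(2) We have $\bB_X(A_i,x_i)\simeq A_i(0)$, so $G$ is concentrated in $\gr^0$ at these points. By (1) and the assumption on $\QCoh(X)$, restriction to them is an equivalence on $\fP$. A $\DR(A_i)$-linear multiderivation is $k[t]$-linear. This gives a morphism of graded Lie algebras
\[\fP(A_\bullet(0)/\DR(A_\bullet),n)\longrightarrow\fP(A_\bullet(0)/k[t],n)\simeq\fP(A_\bullet/k,n)\otimes k[t].\]
Let $W$ be a complete non-negatively filtered $A_i$-module. Derivations $A_i(0)\to W$ are derivations $A_i\to F^0W$. By the universal property of $\DR$, derivations $\DR(A_i)\to W$ are derivations $A_i\to\gr^0W$. So $\DR(A_i)$-linear derivations $A_i(0)\to W$ are derivations $A_i\to F^1W$. The map between the two relative cotangent complexes is therefore $t:\bL_{A_i}(0)\to\bL_{A_i}(1)$, and our morphism becomes an equivalence at $t=1$.

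(3) Let $\calQ$ be the category of pairs $(A'\to A,x)$ with $x\in X(A)$, where $A'$ and $A$ are almost of finite presentation and $\pi_0A'\to\pi_0A$ is surjective with nilpotent kernel. It carries the diagram
\[\DR(A/A')\longrightarrow\DR(\Spec A/X\times\Spec A').\]
By \eqref{eq:grdr}, this is the base change of $\bD_X\to\bB_X$ along $\DR(A)\to\DR(A/A')$. Let $\calQ_0\subset\calQ$ be the full subcategory where $A=A'^{\,\red}$. Since $X_\dR$ has zero cotangent complex, the diagram restricts to $\bD_{X_\dR}\to\calB_X$ on $\calQ_0$. We obtain morphisms of graded Lie algebras
\[\Pol(X,n)[n+1]\longrightarrow\fP^u_\calQ\longrightarrow\fP^u_{\calQ_0}=\fP(\calB_X/\bD_{X_\dR},n)^u.\]
In weight $m$ they are again computed by limits of complexes $F^0G$, where now $\gr^jG=G_j(A,x,x^*\bL_X\to\bL_{A/A'})$.

We show that the first morphism is an equivalence. The functor $(A'\to A,x)\mapsto(A,x)$ maps $\calQ$ to the points that are almost of finite presentation. It has the right adjoint $(A,x)\mapsto(A=A,x)$, and these points are coinitial in $\Pt(X)$ because $X$ commutes with filtered colimits. So the two limits of $\gr^0G$ agree. Next, the functor sending $(A'\to A,x)$ to $(A,x,x^*\bL_X\to\bL_{A/A'})$ maps $\calQ$ to the almost perfect version of $\calT_1$. It has the right adjoint $(A,x,u)\mapsto(A\to A\oplus W,x+u)$. So $\lim_\calQ\gr^jG\simeq0$ for $j\geq1$, by Lemma \ref{lm:vanish}.

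We turn to the second morphism. The inclusion $\calQ_0\subset\calQ$ has a left adjoint, which replaces $A$ by $A^\red$. It suffices to show that $F^0G$ inverts the unit of this adjunction. Put $Z=X\times\Spec A'$, $B=\DR(\Spec A/Z)$ and $B_0=\DR(\Spec A^\red/Z)$. By \eqref{eq:grdr} we have $A(0)\widehat\otimes_BB_0\simeq\DR(A^\red/A)$. The Hodge filtration of $B$ thus exhibits the $B$-module $\cofib(B\to B_0)$ as the limit of a tower with layers
\[L_j=\cofib\left(P_j(0)\to P_j\widehat\otimes_A\DR(A^\red/A)\right)(j),\qquad P_j=\gr^jB.\]
The algebra $B$ acts on $L_j$ through $A(0)$. By \eqref{eq:cot}, this layer contributes $\Hom_A(x^*E,F^0L_j)$ to the cofiber of the unit on $F^0G$. Now $F^0L_j$ is the value at $P_j$ of the exact functor
\[P\longmapsto\cofib\Big(P\to\lim_iP\otimes_A\DR(A^\red/A)/F^i\Big).\]
This functor vanishes on perfect modules by \eqref{eq:nil}. It lowers connectivity by at most one, because the quotients $\DR(A^\red/A)/F^i$ are connective. Hence it vanishes on the almost perfect module $P_j$.

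Finally, \cite{Tom2} uses brackets of filtration degree $-2$. In weight $m$ this amounts to taking $F^{2-2m}$, for the unshifted filtration, instead of the underlying object. The filtration is constant below $-m$, and $2-2m\leq-m$ for $m\geq2$. Poisson structures only involve these weights, so the two spaces agree.
\end{proof}

\section{Integration of polyvector fields}\label{sec:alg}
\subsection{The algebraic statement}
We fix categories $\partial\calK\subset\calK$ and $\calJ$, and strict models of the following diagrams:
\begin{itemize}
\item a diagram of $k$-algebras $O$ on $\calK$;
\item a diagram of $k[t]$-algebras $R'$ on $\calJ$, and a cell $R'$-algebra $B'$;
\item on $\calK\times\calJ$, a cell algebra $B$ over $R\defeq O\otimes R'$, and a morphism of $R$-algebras $e:B\to\bar B\defeq O\otimes B'$.
\end{itemize}
For a $B'$-module $E$ we put $\bar E=O\otimes E$. The morphism $e$ induces a map $e_\Omega:e^*\Omega_B\to\Omega_{\bar B}=O\otimes\Omega_{B'}$.

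The subscript $c$ on a complex of families denotes the subcomplex of those vanishing over $\partial\calK$. By Lemma \ref{lm:hom} it is the homotopy fiber of the restriction map. Likewise we put $\Gamma_c=\fib(\lim_\calK\to\lim_{\partial\calK})$. The complex $C\defeq[k,O]_c$ is a model of $\Gamma_c(O)$, and we fix a chain map $\tr:C\to k[-d]$.

We make three assumptions. The last two are imposed at each object of $\calJ$.
\begin{enumerate}
\item[(H1)] For every complex $W$, the map $C\otimes W\to\Gamma_c(O\otimes W)$ is an equivalence.
\item[(H2)] For every $B'$-module $W$, the map $e_\Omega$ induces an equivalence
\[\Hom_{B'}(\Omega_{B'},W)\longrightarrow\Hom_{\bar B}(e^*\Omega_B,O\otimes W),\]
where the right-hand side is computed in diagrams on $\calK$.
\item[(H3)] The following composite is an equivalence:
\[\gamma:\Gamma_c(e^*\Omega_B)[d]\xrightarrow{e_\Omega}\Gamma_c(O\otimes\Omega_{B'})[d]\simeq C[d]\otimes\Omega_{B'}\xrightarrow{\tr}\Omega_{B'}.\]
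\end{enumerate}

\begin{thm}\label{thm:alg}
Let $\fg\subset\fP(B/R,n)$ be the subalgebra of elements whose weight $0$ part vanishes over $\partial\calK$, and let $\fg'=\fP(B'/R',n-d)$. There is a graded $L_\infty$-algebra $\fs$ over $k[t]$ with strict morphisms
\[\fg\overset\sim\longleftarrow\fs\longrightarrow\fg',\]
the first of which is a quasi-isomorphism. Up to homotopy, the induced map of complexes $H\mapsto H'$ is given in weight $m$ by
\begin{equation}\label{eq:formula}
H'(\gamma\alpha_1,\dots,\gamma\alpha_m)=\tr\left((e^*H)(\alpha_1,\dots,\alpha_m)\right).
\end{equation}
\end{thm}

The proof takes up the rest of this section. For a dg Lie algebra $\fh$, let $\fh^+=k\delta\ltimes\fh$ be the Lie algebra without differential in which $\delta$ has degree $1$, $[\delta,\delta]=0$ and $[\delta,a]=\rd a$. We write formulas for elements of degree zero with coefficients in an auxiliary graded-commutative algebra; this determines all signs. The algebra $\fs$ will come from the following standard construction of homotopy stabilizers.

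\begin{lm}\label{lm:stab}
Let $\rho$ be an action of $\fh^+$ by vector fields on the formal neighborhood of a point $w_0$ in a graded vector space $\ft$. Assume that $\rho(\delta)$ vanishes at $w_0$. Then $w\mapsto[\rho(\delta),w](w_0)$ is a differential on $\ft$, and
\[o:\fh\longrightarrow\ft,\qquad o(a)=\rho(a)(w_0),\]
is a chain map. The cocone of $o$ is an $L_\infty$-algebra, and its projection to $\fh$ is a strict morphism.
\end{lm}
\begin{proof}
The action defines the Chevalley--Eilenberg vector field on $\fh^+[1]\times\ft$, which has degree $1$ and square zero. It is tangent to $(\delta+\fh[1])\times\ft$ and vanishes at $(\delta,w_0)$. Its Taylor coefficients at this point are the brackets of an $L_\infty$-algebra, and its linear part is the differential of the cocone. Its first component is the Chevalley--Eilenberg vector field of the dg Lie algebra $\fh$.
\end{proof}

\subsection{Calculus on shifted cotangent bundles}
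Write $B=R\otimes\Sym V$, $\ell=k[n+1]$ and $N=\Omega_B\otimes\ell$. Since $V$ is infinite-dimensional, we describe the shifted cotangent bundle by its points. Let $T$ be a graded-commutative algebra, with an internal grading and no differential. For a simplex $\sigma$, let $Z_\sigma(T)$ be the set of pairs $(x,\xi)$, where
\[x:\nabla_\sigma\otimes B_\sigma\to T\]
is a morphism of graded algebras and $\xi\in T\otimes_{B_\sigma}N_\sigma$ has degree zero. We call $\nabla_\sigma\otimes R_\sigma$ the \defterm{base}. Over a fixed point of the base, $x$ is a linear map $V_\sigma\to T$ and $\xi$ lies in $T\otimes V_\sigma\otimes\ell$. As $\xi$ is a finite sum, the pairing $\langle x,\xi\rangle\in T\otimes\ell$ is defined.

Functions, maps, vector fields and forms are natural transformations in $T$. Forms are always relative to the base. Derivatives are defined using dual numbers over $T$. The chain rule and the symmetry of second derivatives hold, and so do Cartan's formulas.

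For a face $\tau\to\sigma$, a point of $Z_\tau(T)$ and a point of $Z_\sigma(T)$ are \defterm{related} if they come from one morphism $\nabla_\tau\otimes B_\sigma\to T$ and one element of $T\otimes_{B_\tau}N_\tau$. A function or a form on $Z$ is a family on the $Z_\sigma$ taking equal values on related points and tangent vectors. Maps and vector fields are families that preserve relatedness. These notions are stable under composition, differentiation and pullback.

A function or a form has weight $m$ if it is homogeneous of degree $m$ for the scaling of $\xi$. For a complex $W$, let $\calF^0_m(Z,W)$ and $\calF^1_m(Z,W)$ be the $W$-valued functions and $1$-forms of weight $m$. We compute them by applying the Yoneda lemma with $\xi$ restricted to finite-dimensional subspaces of $V_\sigma\otimes\ell$. This gives
\[\calF^0_m(Z,W)=[\Sym^mN,B\otimes W],\]
where $f$ corresponds to the function $f(\xi^m)/m!$. Restricting $1$-forms to tangent vectors $(0,\dot\xi)$ gives an exact sequence
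\begin{equation}\label{eq:forms}
0\longrightarrow\calF^h_m\longrightarrow\calF^1_m\longrightarrow\calF^v_m\longrightarrow0,
\end{equation}
where
\[\calF^h_m=[\Sym^mN,\Omega_B\otimes W],\qquad\calF^v_m=[\Sym^{m-1}N\otimes_BN,B\otimes W].\]
We set $\Sym^{-1}=0$, and we omit $m$ for the direct sum over all weights.

The \defterm{Liouville form} $\lambda(\dot x,\dot\xi)=\langle\dot x,\xi\rangle$ is the element of $\calF^h_1(Z,\ell)$ given by the identity of $N$. A polyvector field $H$ of weight $m$ is an $\ell$-valued function. Its derivative has the form
\[(\dot x,\dot\xi)\longmapsto\langle\dot x,\partial_xH\rangle+\langle\partial_\xi H,\dot\xi\rangle.\]
Here $\partial_xH$ does lie in $T\otimes V_\sigma\otimes\ell$, because it is obtained by composing $H$ with the universal derivation $B\to B\otimes V$. So $v_H=(\partial_\xi H,-\partial_xH)$ is a vector field on $Z$. The Schouten bracket is $[H_1,H_2]=v_{H_1}(H_2)$. The field $v_H$ is the only one tangent to the fibers over the base whose contraction with $\ddr\lambda$ is $-\ddr H$. Cartan's formulas and Euler's identity then give
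\begin{equation}\label{eq:ham}
[v_{H_1},v_{H_2}]=v_{[H_1,H_2]},\qquad\lambda(v_H)=mH,\qquad L_{v_H}\lambda=(m-1)\,\ddr H.
\end{equation}

The differentials of $\nabla$, $B$ and $N$ define a vector field $v_\delta$ of degree $1$ and square zero, which covers the differential of the base. It preserves $\lambda$ and the zero section. Its Lie derivative induces the usual differentials on $\calF^0$, $\calF^h$ and $\calF^v$, and $[v_\delta,v_H]=v_{\rd H}$. So $a\mapsto v_a$ is an action of $\fP(B/R,n)^+$ on $Z$.

Consider the truncated de Rham complex
\[\calF(Z,W)\defeq\calF^0(Z,W)\oplus\calF^1(Z,W)[-1].\]
It is a module over $\fP(B/R,n)^+$. A polyvector field acts by the Lie derivative. The element $\delta$ acts by the total differential, which is the sum of $L_{v_\delta}$, the differential of $W$, and $\ddr:\calF^0\to\calF^1$.

\begin{lm}\label{lm:cocycle}
Define $\kappa:\fP(B/R,n)^+\to\calF(Z,\ell)$ by $\kappa(\delta)=\lambda$ and by $\kappa(H)=(m-1)H$ in weight $m$. Then $\kappa$ is a $1$-cocycle:
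\[\kappa([a,b])=a\cdot\kappa(b)-b\cdot\kappa(a).\]
\end{lm}
\begin{proof}
For two polyvector fields, this says that the bracket preserves the grading by $m-1$. For $(\delta,H)$ it is the last formula of \eqref{eq:ham}. For $(\delta,\delta)$ it says that $L_{v_\delta}\lambda=0$.
\end{proof}

We apply the same constructions to $B'$, with $\ell'=k[n-d+1]$ in place of $\ell$, and get $N'$, $Z'$, $\lambda'$ and $\kappa'$. We also apply them to $\bar B$ and $\ell'$, and get $\bar N=O\otimes N'$ and $\bar Z$. By base change, $(\fg')^+$ acts on $\bar Z$ through vector fields $\bar v_a$.

\subsection{Maps preserving the Liouville form}
Multiplication defines a map
\[\varpi:\calF(Z',C\otimes\ell)\longrightarrow\calF(\bar Z,\ell)_c.\]
On each of the pieces $\calF^0$, $\calF^h$ and $\calF^v$ it has the form $[E,C\otimes F]\to[\bar E,\bar F]_c$. The target computes $\Hom_{B'}(E,\Gamma_c\bar F)$, so $\varpi$ is a quasi-isomorphism on each piece by (H1). Let $\calG$ be the cone of
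\[(\varpi,-\tr):\calF(Z',C\otimes\ell)\longrightarrow\calF(\bar Z,\ell)_c\oplus\calF(Z',\ell').\]
It has corresponding pieces $\calG^0$, $\calG^1$, $\calG^h$ and $\calG^v$. We denote the two inclusions by
\[{\textstyle\int}:\calF(\bar Z,\ell)_c\longrightarrow\calG,\qquad\jmath:\calF(Z',\ell')\longrightarrow\calG.\]
The map $\jmath$ is a quasi-isomorphism on each piece, and $\jmath^{-1}\int$ is $\tr\circ\,\varpi^{-1}$ up to homotopy. Lie derivatives and contractions along elements of $\fg'$ commute with $\varpi$ and $\tr$. So they act on $\calG$, compatibly with $\int$ and $\jmath$.

Let $\Phi_m$ be the space of maps $\bar Z\to Z$ over the base whose $x$-component has weight $m-1$, and whose $\xi$-component has weight $m$ and vanishes over $\partial\calK$. The coordinates $V$ make $\Phi=\bigoplus_m\Phi_m$ a graded vector space. Taking the $x$-component gives an exact sequence
\begin{equation}\label{eq:maps}
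0\longrightarrow\Phi^\xi_m\longrightarrow\Phi_m\longrightarrow\Phi^x_m\longrightarrow0,
\end{equation}
where
\[\Phi^\xi_m=[\Sym^m\bar N,e^*N]_c,\qquad\Phi^x_m=[\Sym^{m-1}\bar N\otimes_{\bar B}e^*\Omega_B,\bar B].\]

\begin{lm}\label{lm:xi}
The map $\beta^\xi:\Phi^\xi\to\calG^h$ given by $\beta^\xi(\dot\xi)=\int e_\Omega\circ\dot\xi$ is a quasi-isomorphism.
\end{lm}
\begin{proof}
In weight $m$, the map $\jmath^{-1}\beta^\xi$ is obtained by applying $\Hom_{B'}(\Sym^mN',-)$ to $\gamma:\Gamma_c(e^*N)\to N'$. We conclude by (H3).
\end{proof}

We apply the lemma to the cocycle $\jmath\lambda'$. It gives a cocycle $\nu\in\Phi^\xi_1$ and an element $\theta_0\in\calG^h_1$ such that
\[\delta\cdot\theta_0=\beta^\xi(\nu)-\jmath\lambda'.\]
Thus $\nu$ represents $\gamma^{-1}$. The pair $(e,\nu)$ defines a map $\phi_0:\bar Z\to Z$ in $\Phi_1$. It intertwines $\bar v_\delta$ and $v_\delta$, because $e$ and $\nu$ are chain maps. Since $\phi_0^*\lambda=e_\Omega\circ\nu$, we have
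\begin{equation}\label{eq:base}
\delta\cdot\theta_0={\textstyle\int}\phi_0^*\lambda-\jmath\lambda'.
\end{equation}

Put $\fh=\fg\times\fg'$ and $\ft=\Phi\oplus\calG$. The Lie algebra $\fh^+$ projects to $\fg^+$ and to $(\fg')^+$. We use the first projection to define $v_a$ and $\kappa(a)$ for $a\in\fh^+$. We use the second to define $\bar v_a$, $\kappa'(a)$ and the action on $\calG$.

\begin{lm}\label{lm:action}
The formula
\[\rho(a)(\phi,\theta)=\Big(v_a\circ\phi-\phi_*\bar v_a,\ -a\cdot\theta+{\textstyle\int}\phi^*\kappa(a)-\jmath\kappa'(a)\Big)\]
defines an action of $\fh^+$ on the formal neighborhood of $(\phi_0,\theta_0)$ in $\ft$. The field $\rho(\delta)$ vanishes at this point. The Taylor coefficients of $\rho$ are $k[t]$-multilinear and homogeneous for the grading by $m-1$.
\end{lm}
\begin{proof}
The fields $v_a$ and $\bar v_a$ cover the same vector field on the base. Over $\partial\calK$ the field $v_a$ is tangent to the zero section, by the definition of $\fg$. So the first component $\rho_\Phi(a)$ is tangent to the space of maps that we consider. It is the infinitesimal form of $\phi\mapsto g\phi\bar g^{-1}$, hence an action.

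Over $\partial\calK$ the forms $\kappa(a)$ pull back to zero on the zero section. So $\phi^*\kappa(a)$ vanishes over $\partial\calK$, and its integral is defined.

Formal maps $F:\Phi\to\calG$ form an $\fh^+$-module, in which $a$ sends $F$ to $\rho_\Phi(a)(F)+a\cdot F$. For a form $\alpha$ on $Z$, the derivative of $\phi^*\alpha$ along $\rho_\Phi(a)$ is $\phi^*L_{v_a}\alpha-L_{\bar v_a}\phi^*\alpha$. Moreover $\phi^*$ commutes with $\ddr$. Hence $\alpha\mapsto(\phi\mapsto\int\phi^*\alpha)$ is $\fh^+$-equivariant. By Lemma \ref{lm:cocycle},
\[\chi(a)={\textstyle\int}\phi^*\kappa(a)-\jmath\kappa'(a)\]
is a $1$-cocycle with values in this module. The second component of $[\rho(a),\rho(b)]$ is
\[-[a,b]\cdot\theta+\big(\rho_\Phi(a)(\chi(b))+a\cdot\chi(b)\big)-\big(\rho_\Phi(b)(\chi(a))+b\cdot\chi(a)\big),\]
which equals $-[a,b]\cdot\theta+\chi([a,b])$. So $\rho$ is an action.

The vanishing of $\rho(\delta)$ follows from \eqref{eq:base} and from the fact that $\phi_0$ intertwines $\bar v_\delta$ and $v_\delta$. All the operations are defined over $k[t]$. They commute with the simultaneous scaling of the fibers of $Z$, $\bar Z$, $Z'$ and of the values of forms. This scaling fixes $(\phi_0,\theta_0)$ and induces the grading by $m-1$. So each Taylor coefficient is homogeneous, and in particular it takes values in the direct sum $\ft$.
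\end{proof}

\subsection{The homotopy stabilizer}
By Lemma \ref{lm:stab}, $\ft$ is now a complex. Its quotient $\Phi$ is the complex of vector fields along $\phi_0$, and \eqref{eq:maps} is an exact sequence of complexes. Let $(x,\xi)$ be the two components of $\phi_0$. We write an element of $\ft$ as $(\dot x,\dot\xi,f,h)$, with $f\in\calG^0$ and $h\in\calG^1[-1]$.

\begin{lm}\label{lm:moment}
The map
\[\mu:\ft\longrightarrow\calG^0,\qquad\mu(\dot x,\dot\xi,f,h)={\textstyle\int}\langle\dot x,\xi\rangle-f,\]
is a quasi-isomorphism.
\end{lm}
\begin{proof}
The $\calG$-component of the differential of $\ft$ is $\delta\cdot(f,h)$ minus the integral of the variation of $\phi^*\lambda=\langle\ddr x,\xi\rangle$. This variation is the $1$-form
\[\ddr\langle\dot x,\xi\rangle+\langle\ddr x,\dot\xi\rangle-\langle\dot x,\ddr\xi\rangle.\]
Thus taking the component $f$ is a chain map. So is $\int\langle\dot x,\xi\rangle$, because $v_\delta$ preserves $\lambda$. Hence $\mu$ is a surjective chain map.

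On the kernel of $\mu$, the term $\ddr f$ cancels the first term of the variation. So the kernel is the cocone of
\[\beta:\Phi\longrightarrow\calG^1,\qquad\beta(\dot x,\dot\xi)={\textstyle\int}\left(\langle\ddr x,\dot\xi\rangle-\langle\dot x,\ddr\xi\rangle\right).\]
The map $\beta$ sends the sequence \eqref{eq:maps} to the sequence \eqref{eq:forms} for $\calG$. On the subcomplexes it is $\beta^\xi$, a quasi-isomorphism by Lemma \ref{lm:xi}. On a tangent vector $(0,\eta)$ of $\bar Z$ we have $\ddr x=0$ and $\ddr\xi=\nu(\eta)$. So on the quotients $\beta$ induces the opposite of
\[\beta^x:\Phi^x\longrightarrow\calG^v,\qquad\beta^x(\dot x)={\textstyle\int}\dot x\circ(\id\otimes\nu).\]

It remains to prove that $\beta^x$ is a quasi-isomorphism. Put $E=\Sym^{m-1}N'$, and consider
\[\psi:[E\otimes_{B'}\Omega_{B'},B']\longrightarrow\Phi^x_m,\qquad\psi(u)=\bar u\circ(\id\otimes e_\Omega).\]
Both sides are limits over the twisted arrows $s\to s'$ of $\calJ$. The term indexed by $s\to s'$ is obtained by applying $\Hom_{B'(s)}(E(s),-)$ to the map of (H2), taken at $s$ with $W=B'(s')$. So $\psi$ is a quasi-isomorphism.

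Composition $(u,\alpha)\mapsto u\circ(\id\otimes\alpha)$ commutes with $\varpi$ and $\tr$. It therefore defines a chain map
\[[E\otimes_{B'}\Omega_{B'},B']\otimes\calG^h_1\longrightarrow\calG^v_m.\]
For $\alpha=\int\phi_0^*\lambda$ we get $\beta^x\psi$. For $\alpha=\jmath\lambda'$ we get the canonical isomorphism onto $\calF^v_m(Z',\ell')$, followed by $\jmath$. These two maps are homotopic by \eqref{eq:base}. Hence $\beta^x\psi$ is a quasi-isomorphism, and so is $\beta^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $\fs$ be the cocone of $o:\fg\times\fg'\to\ft$. By Lemmas \ref{lm:stab} and \ref{lm:action}, it is a graded $L_\infty$-algebra over $k[t]$ with strict projections to $\fg$ and $\fg'$.

We compute $\mu\circ o$ in weight $m$. For $H\in\fg$, formula \eqref{eq:ham} gives
\[\mu o(H)={\textstyle\int}\phi_0^*\big(\lambda(v_H)-(m-1)H\big)={\textstyle\int}\phi_0^*H.\]
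For $H'\in\fg'$, the element $H'\cdot\theta_0$ has no component in $\calG^0$. So
\[\mu o(H')=-\big({\textstyle\int}\phi_0^*\lambda\big)(v_{H'})+(m-1)\jmath H'.\]
By \eqref{eq:base}, contraction with $\theta_0$ is a homotopy from this map to
\[H'\longmapsto-\jmath\lambda'(v_{H'})+(m-1)\jmath H'=-\jmath H'.\]
By Lemma \ref{lm:moment}, the restriction $o:\fg'\to\ft$ is then a quasi-isomorphism. Its cocone is the kernel of the surjection $\fs\to\fg$, which is therefore a quasi-isomorphism.

The map $\mu o$ is null-homotopic on $\fs$. So the induced map $\fg\to\fg'$ is $H\mapsto\jmath^{-1}\int\phi_0^*H$. Since $\nu$ represents $\gamma^{-1}$, this is \eqref{eq:formula}.
\end{proof}

\section{AKSZ construction for shifted Poisson structures}\label{sec:aksz}
\subsection{Orientations}
Put $Y_A=Y\times\Spec A$, with projection $p$ to $\Spec A$. The prestack $Y$ is \defterm{$\calO$-compact} if each functor $\Gamma(Y_A,-)$ preserves colimits and perfect objects. We fix a morphism $\partial Y\to Y$ of $\calO$-compact prestacks, where $\partial Y$ may be empty. We put
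\[\Gamma_c(E)=\fib\left(\Gamma(Y_A,E)\to\Gamma(\partial Y_A,E)\right),\]
and we fix a map $\int_Y:\Gamma_c(\calO_Y)\to k[-d]$. Since $\Gamma_c$ preserves colimits, it commutes with base change in $A$, and $\Gamma_c(p^*W)\simeq\Gamma_c(\calO_Y)\otimes W$.

\begin{defn}
A complex $E\in\QCoh(Y_A)$ \defterm{satisfies duality} if $\int_Y$ induces an equivalence
\[\Hom(E,p^*W)\longrightarrow\Hom_A(\Gamma_c(E)[d],W)\]
for every $A$-module $W$. We say that $Y$ is \defterm{$d$-oriented} if all perfect complexes satisfy duality, and \defterm{strongly $d$-oriented} if all complexes do. A prestack $X$ with a cotangent complex is \defterm{admissible} if $x^*\bL_X$ satisfies duality for every $x:Y_A\to X$.
\end{defn}

For $E$ perfect, duality says that $\Gamma(Y_A,E^\vee)\simeq\Gamma_c(E)^\vee[-d]$. So for $\partial Y=\emptyset$ we recover the orientations of \cite{PTVV,Tom2}. In general this is the non-degeneracy condition for the boundary structures of \cite{Cal}.

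The complexes satisfying duality are stable under colimits. Hence $X$ is admissible in the two cases of Theorem \ref{intro:aksz}:
\begin{enumerate}
\item[(a)] $Y$ is $d$-oriented, and $\bL_X$ is generated under colimits by perfect complexes;
\item[(b)] $Y$ is strongly $d$-oriented.
\end{enumerate}

\begin{example}\label{ex:sources}
The condition on $X$ in (a) holds if $\bL_X$ is perfect. It also holds for quasi-compact quasi-separated derived schemes (\cite[\S9.6]{SAG}) and for perfect stacks with a cotangent complex, such as quotients of quasi-projective schemes by linear actions of affine algebraic groups (\cite{BFN}). The following sources are strongly oriented.
\begin{itemize}
\item The Betti stack of a compact oriented $d$-manifold, possibly with boundary. This is Poincar\'e--Lefschetz duality with arbitrary local coefficients.
\item The de Rham stack of a smooth proper variety of dimension $d/2$. This is the adjunction between direct and exceptional inverse images of $D$-modules along a proper map.
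\item A smooth proper variety $Y$ of dimension $d$, where $\partial Y$ is the derived zero locus of a section of $\omega_Y^{-1}$. Here $\Gamma_c(E)=\Gamma(Y_A,E\otimes\omega_Y)$, and we use Serre duality. Calabi--Yau varieties are the case $\partial Y=\emptyset$.
\end{itemize}
\end{example}

\begin{lm}\label{lm:mapcot}
If $X$ is admissible, then $M=\MapSt(Y,X)$ has a cotangent complex. At a point $x:Y_A\to X$, the derivative $x^*\bL_X\to p^*\bL_{M,x}$ of the evaluation map induces equivalences
\[\Hom_A(\bL_{M,x},W)\simeq\Hom(x^*\bL_X,p^*W),\qquad\gamma:\Gamma_c(x^*\bL_X)[d]\simeq\bL_{M,x},\]
where $W$ is any $A$-module.
\end{lm}
\begin{proof}
Put $E=x^*\bL_X$, and write $Y$ as a colimit of affines. For $W$ connective, the lifts of $x$ to $M(A\oplus W)$ form the space $\Map(E,p^*W)$. By duality this is $\Map_A(\Gamma_c(E)[d],W)$, and $\Gamma_c(E)$ commutes with base change.

We check that $\Gamma_c(E)$ is bounded below. On each affine, $E$ is bounded below, so $\bigoplus_{i\geq0}E[i]$ is also the product of the $E[i]$ there. It is therefore their product in $\QCoh(Y_A)$. The functor $\Gamma_c$ preserves sums and products, so the canonical map
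\[\bigoplus_{i\geq0}\pi_{-i}\Gamma_c(E)\longrightarrow\prod_{i\geq0}\pi_{-i}\Gamma_c(E)\]
is bijective. Only finitely many of these groups are then nonzero.

Thus $\bL_{M,x}=\Gamma_c(E)[d]$. The derivative of the evaluation map is the universal map $E\to p^*\bL_{M,x}$, that is, the one which duality sends to the identity. This gives both equivalences.
\end{proof}

\subsection{The AKSZ construction}
\begin{thm}\label{thm:int}
Let $X$ be admissible. There is a morphism of graded Lie algebras, canonical up to homotopy,
\[\int_Y:\Gamma(Y,\calO_Y)\otimes\Pol(X,n)[n+1]\longrightarrow\Pol(\MapSt(Y,X),n-d)[n-d+1],\]
where weight $0$ is omitted if $\partial Y\neq\emptyset$. Under the equivalence of Theorem \ref{thm:pol}(1), it sends $f\otimes H$ to the polyvector field
\[(\gamma\alpha_1,\dots,\gamma\alpha_m)\longmapsto\int_Yf\cdot(x^*H)(\alpha_1,\dots,\alpha_m).\]
\end{thm}
\begin{proof}
Put $M=\MapSt(Y,X)$.

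\emph{The diagrams.} Take $\calJ=\calJ_M$, and represent $\Pt(\partial Y)\to\Pt(Y)$ by an inclusion $\partial\calK\subset\calK$. Let $O$ be a strict model of the tautological diagram of algebras on $\calK$, and let $\tr$ represent $\int_Y$. Affine points $U\to Y$ and $S\to M$ give a point $U\times S\to X$. This defines a functor $\ev:\calK\times\calJ_M\to\calJ_X$.

By \eqref{eq:grdr}, we have $\calO(U)\widehat\otimes\DR(S/M)\simeq\DR(U\times S/U\times M)$, and the same holds with a point in place of $M$. The evaluation map $U\times M\to X$ thus gives a commutative square
\[\begin{tikzcd}
\ev^*\bD_X\ar[r]\ar[d]&\ev^*\bB_X\ar[d]\\
O\otimes\bD_M\ar[r]&O\otimes\bB_M.
\end{tikzcd}\]
Choose cell models $k[t]\to R_X\to B_X$ of $\bD_X\to\bB_X$ and $k[t]\to R'\to B'$ of $\bD_M\to\bB_M$. Then $\ev^*R_X\to\ev^*B_X$ is a cofibration between cofibrant objects, so the square is represented by a strictly commutative one. Put $R=O\otimes R'$ and
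\[B=R\otimes_{\ev^*R_X}\ev^*B_X.\]
This is a cell $R$-algebra with a morphism $e:B\to O\otimes B'$.

\emph{The assumptions.} Condition (H1) holds because $\Gamma_c$ preserves colimits. Fix an object $(A,x,r)$ of $\calJ_M$. By \eqref{eq:cot}, $e^*\Omega_B$ is Cartesian along $\calK$. So it is a graded object of $\QCoh(Y)$ with an action of $B'(A,x,r)$.

Suppose first that $r=1$. By \eqref{eq:cot}, $e_\Omega$ is obtained from $x^*\bL_X\to p^*\bL_{M,x}$ by base change along $A\to\gr\bB_M(A,x)$ and an internal shift. So (H2) and (H3) follow from Lemma \ref{lm:mapcot}.

For general $r$, base change along $k[t]/t^r\to k$ is conservative and commutes with $\Gamma_c$. This gives (H3). Every $B'(A,x,r)$-module is a finite extension of $B'(A,x,1)$-modules, and both sides of (H2) are exact in $W$. This gives (H2).

\emph{The morphism.} Pullback, base change and multiplication define a strict morphism
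\[[k,O]\otimes\fP(B_X/R_X,n)\longrightarrow\fP(B/R,n).\]
The algebra $[k,O]$ is a model of $\Gamma(Y,\calO_Y)$. In the weights under consideration, the image lies in $\fg$. We compose with the morphism of Theorem \ref{thm:alg} and set $t=1$. The equivalence of Theorem \ref{thm:pol}(1) is the projection to the lowest graded piece of the filtration. On this piece \eqref{eq:formula} becomes the stated formula.

\emph{Independence of the choices.} A quasi-isomorphism between two models $O$, compatible with the traces, induces a strict morphism between the two constructions. Homotopic traces give isomorphic cones $\calG$, compatibly with $\int$ and $\jmath$. So we may fix $O$ and $\tr$.

Place two systems of the remaining choices over the two ends of $\calJ_X\times\Delta^1$ and $\calJ_M\times\Delta^1$. The cell models extend over the cylinders by Section \ref{sec:models}. The strict square extends by the homotopy extension property. By Lemmas \ref{lm:hom} and \ref{lm:xi}, restriction to the ends is a surjection between the acyclic cones of the maps $\beta^\xi$. So the pairs $(\nu,\theta_0)$ extend as well. The construction over the cylinders now restricts to each of the two given ones by strict morphisms. These are quasi-isomorphisms on polyvector fields of $X$ and of $M$.
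\end{proof}

\begin{thm}\label{thm:aksz}
Let $X$ be admissible. There is a map, canonical up to homotopy,
\[\Pois(X,n)\longrightarrow\Pois(\MapSt(Y,X),n-d),\qquad\pi\longmapsto\pi',\]
such that $\pi'_2(\gamma\alpha,\gamma\beta)=\int_Y\pi_2(\alpha,\beta)$. Assume that $\partial Y=\emptyset$, that $\bL_X$ is perfect, and that $\pi$ is non-degenerate with inverse $2$-form $\omega$. Then $\pi'$ is non-degenerate, with inverse $2$-form $\int_Y\ev^*\omega$.
\end{thm}
\begin{proof}
Restrict the morphism of Theorem \ref{thm:int} along the unit of $\Gamma(Y,\calO_Y)$, and compose $\pi$ with it. The tangent complex of the mapping prestack at $x$ is $\Hom(x^*\bL_X,\calO_{Y_A})$, and it is paired with $\gamma\beta$ by integration. So the formula for the bivector says that the anchor maps satisfy
\begin{equation}\label{eq:anchor}
(\pi')^\sharp(\gamma\alpha)=\pi^\sharp(\alpha).
\end{equation}
The last assertion follows.
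\end{proof}

\begin{example}
Let $X$ be any Poisson variety, for instance $\mathbb{A}^4/\{\pm1\}$ or the closure of a nilpotent orbit. Then $\MapSt(Y,X)$ is $(-d)$-shifted Poisson for every $d$-oriented $Y$. The same holds for $X=\Spec\Sym\mathfrak{a}$, where $\mathfrak{a}$ is a Lie algebra of any dimension. With the sources of Example \ref{ex:sources}, $X$ can be any Poisson scheme.
\end{example}

\begin{remark}
Twisting the morphism of Theorem \ref{thm:int} by $\pi$ gives an $L_\infty$-morphism between the completed complexes of polyvector fields, with differentials $\rd+[\pi,-]$ and $\rd+[\pi',-]$. So Poisson cohomology classes can also be integrated, compatibly with their brackets.
\end{remark}

\subsection{Necessity of duality}
Let $K$ be a finite connected CW complex with a class $[K]\in H_d(K,k)$. Take $Y=K_B$ and $\partial Y=\emptyset$. For any $X$ with a cotangent complex, $\MapSt(K_B,X)$ is a finite limit of copies of $X$. Its cotangent complex at $x$ is $C_*(K,x^*\bL_X)$. The map $\gamma$ is defined without any assumption: it is the cap product
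\[\gamma_E:C^*(K,E)[d]\longrightarrow C_*(K,E)\]
for $E=x^*\bL_X$. Formula \eqref{eq:anchor} therefore still makes sense, and we take it as the minimal requirement for an AKSZ construction.

\begin{thm}\label{thm:sharp}
The following are equivalent.
\begin{enumerate}
\item The map $\gamma_E$ is an equivalence for every local system $E$ of $k$-vector spaces, of any dimension.
\item For every $n$ and every $n$-shifted Poisson prestack $(X,\pi)$, there is an $(n-d)$-shifted Poisson structure $\pi'$ on $\MapSt(K_B,X)$ satisfying \eqref{eq:anchor} in cohomology at every $k$-point.
\end{enumerate}
Moreover, there is a finite complex $K$ such that $K_B$ is $0$-oriented and these conditions fail.
\end{thm}
\begin{proof}
Assume (1). Chains and cochains on $K$ have bounded amplitude, so truncation shows that $\gamma_E$ is an equivalence for every local system of complexes. The functor $C_*(K,-)$ is left adjoint to $p^*$. Hence $K_B$ is strongly $d$-oriented, and (2) follows from Theorem \ref{thm:aksz}.

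Assume (2). Let $E$ be a representation of $G=\pi_1(K)$, and put $F=E\oplus E^*$. The standard skew form on $F$ defines a $G$-invariant constant Poisson bracket on $\Sym F$. By Theorem \ref{thm:pol}(2), the quotient prestack $X=\Spec(\Sym F)/G$ is $0$-shifted Poisson. Let $x:K_B\to\mathrm{B}G\to X$ be given by the origin. Then $x^*\bL_X=F$, and $\pi^\sharp:F\to F^*$ is, up to sign, the sum of the identity of $E^*$ and of $E\to E^{**}$.

As $K$ is finite, $H^*(K,E^{**})=H^*(K,E)^{**}$. So $\pi^\sharp$ is injective on cohomology. By \eqref{eq:anchor}, $\gamma_E$ and $\gamma_{E^*}$ are injective on cohomology too. These two maps are transposes of each other up to sign, since both are given by $(\alpha,\beta)\mapsto\langle\alpha\cup\beta,[K]\rangle$. Hence $\gamma_E$ is bijective on cohomology, which is (1).

For the last assertion, consider Higman's group
\[G=\langle g_i,\ i\in\mathbf{Z}/4\mid g_i^{-1}g_{i+1}g_i=g_{i+1}^2\rangle.\]
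It is infinite and has no nontrivial finite quotient (\cite{Hig}). Finitely generated linear groups are residually finite, by Malcev's theorem. So every finite-dimensional representation of $G$ over a field is trivial. Let $K$ be the presentation complex, with the class of a point in $H_0(K,k)$. The abelianized relations form a basis of $\mathbf{Z}^4$, so $K$ is acyclic.

Let $E$ be perfect on $K_B\times\Spec A$. Then $\gamma_E$ is a map of perfect $A$-modules which commutes with base change. To see that it is an equivalence, we may assume that $A$ is a field. In that case $E$ is a finite extension of shifts of constant local systems, and we conclude by acyclicity. So $K_B$ is $0$-oriented. On the other hand $H^0(K,k[G])=0$ and $H_0(K,k[G])=k$, so (1) fails.
\end{proof}

\end{document}
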